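\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S^n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of a constant rank theorem]{A short proof of the constant rank theorem\\ for linear elliptic equations on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constant rank theorem; mixed Christoffel problem; elliptic PDE; strong minimum principle}

\begin{abstract}
We give an elementary proof of the constant rank theorem used by Colesanti, Focardi, Guan and Salani in their study of the mixed Christoffel problem. The third order error terms, which earlier proofs of such theorems estimate pointwise, are here written as a divergence and integrated by parts. The argument is the same in every dimension and requires only part of the original hypothesis.
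\end{abstract}

\maketitle

\section{Introduction}

Given convex bodies $\Omega_1,\dots,\Omega_{n-1}$ in $\R^{n+1}$, $n\ge2$, the \emph{mixed Christoffel problem} asks for a convex body $\Omega$ whose mixed area measure with them is prescribed (see \cite{Schneider} for background). If the bodies are smooth with positive curvature and the measure has density $f$, the support function $u$ of $\Omega$ has to solve a linear elliptic equation on $\sfe$:
\begin{equation}\label{eq}
\sum_{i,j=1}^n a_{ij}(u_{ij}+u\delta_{ij})=f.
\end{equation}
Here subscripts on $u$ are covariant derivatives in an orthonormal frame, and $A=(a_{ij})$ is a positive definite tensor determined by $\Omega_1,\dots,\Omega_{n-1}$. A solution is the support function of a body with positive curvature when
\[
W=(u_{ij}+u\delta_{ij})
\]
is positive definite. To obtain this by a continuity argument, one needs to pass from $W\ge0$ to $W>0$.

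\subsection{The constant rank theorem}
For $A=I$ this step is due to Guan and Ma \cite{GM}. For general $A$ it is the main theorem of \cite{CFGS}, which we now state. We write $(a^{\alpha\beta})=A^{-1}$.

\begin{theorem}[Colesanti, Focardi, Guan, Salani]\label{main}
Let $D\subset\sfe$ be open and connected, and let $\gamma>0$. Let $A\in C^{2,\gamma}(D)$ be a symmetric positive definite tensor and $f\in C^{2,\gamma}(D)$ a positive function. Assume that, for $1\le l\le n-1$ and $1\le q\le n$,
\begin{equation}\label{cond}
\left(\delta_{ij}+\frac{\nabla_i\nabla_j(a_{qq}/f)}{a_{qq}/f}
+\frac12\frac{\nabla_ia_{qq}\nabla_ja_{qq}}{a_{qq}^2}
-\frac12\sum_{\alpha,\beta=1}^l\frac{a^{\alpha\beta}\nabla_ia_{q\alpha}\nabla_ja_{q\beta}}{a_{qq}}\right)_{i,j}\ge0,
\end{equation}
or that $n=2$ and, for $q=1,2$,
\begin{equation}\label{cond2}
\left(\frac{a_{qq}}f\,\delta_{ij}+\nabla_i\nabla_j\frac{a_{qq}}f\right)_{i,j}\ge0.
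\end{equation}
If $u\in C^2(D)$ solves \eqref{eq} and $W\ge0$ in $D$, then the rank of $W$ is constant. If moreover $D=\sfe$, then $W>0$.
\end{theorem}

As in the proof given in \cite{CFGS}, the conditions are imposed in every orthonormal frame, and the derivatives are components of the covariant derivatives of the tensors $A$ and $A/f$.

We deduce Theorem \ref{main} from a frame-free statement. When a unit tangent vector $e$ has been fixed, we write $M'=\nabla_eM$ and $M''=\nabla^2_{e,e}M$ for the covariant derivatives of a tensor $M$.

\begin{theorem}\label{main2}
Theorem \ref{main} remains true if \eqref{cond} and \eqref{cond2} are replaced by the following condition on $K=A/f$: at each point of $D$ and for each unit tangent vector $e$,
\begin{equation}\label{H}
(K+K'')(v,v)+2K'(v,z)+2K(z,z)\ge0
\quad\text{if $v,z\perp e$ and $K(v,z)=0$.}
\end{equation}
\end{theorem}

\subsection{Earlier proofs}
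Constant rank theorems originate in \cite{CF,KL}. The usual scheme is to choose a function $\phi\ge0$ that measures the small eigenvalues of $W$, and to apply the strong minimum principle to an inequality $L\phi\le C(\phi+|\nabla\phi|)$. When several eigenvalues are small, the computation of $L\phi$ produces the derivatives of the whole corresponding block of $W$, and $|\nabla\phi|$ does not control them.

Bian and Guan \cite{BG} absorb these terms by the concavity of a quotient $\sigma_{l+2}/\sigma_{l+1}$ of elementary symmetric functions. For $n\ge3$, the proof in \cite{CFGS} imports their regularity result, their second derivative formula and their gradient estimate. It then solves a constrained minimization problem, with the help of a rank reduction lemma. Sz\'ekelyhidi and Weinkove \cite{SW1,SW2} replaced the quotient by weighted sums of eigenvalues, treated by induction and the weak Harnack inequality. The simplest earlier method known to us is the viscosity approach of Bryan, Ivaki and Scheuer \cite{BIS}; see also \cite{OY}. It uses the partial sums $\lambda_1+\dots+\lambda_m$ and an induction on $m$, in which the inequalities for the previous sums supply the absorbing terms. The papers \cite{BG,SW1,SW2,BIS,OY} concern fully nonlinear equations, which we do not consider.

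\subsection{The present approach}
We do not absorb the troublesome terms at all. Let $\phi$ be the sum of the eigenvalues that vanish at a given point; near that point it is a $C^2$ function. Since $W\ge0$, every entry of the small block is $O(\phi)$. The derivative of such an entry, multiplied by a $C^1$ coefficient, therefore has the form $\dv b+c$ with $|b|+|c|\le C\phi$. Errors of this form do not affect the strong minimum principle. We can thus compute as if the rank were already known to be constant, with no induction, no non-smooth test function and no estimate of third derivatives. Apart from calculus on $\sfe$, the only result we quote is interior Schauder regularity.

We are not aware of an earlier use of this observation for constant rank theorems. The other ingredients have precedents. Sums of the lowest eigenvalues are used in \cite{SW1,BIS}. Relation \eqref{first} is an approximate version of the classical identity for the splitting tensor of a nullity distribution \cite{DT}. The average over signs in Section \ref{s3}, which replaces the rank reduction lemma of \cite{CFGS}, comes from a proof of the S-lemma \cite{BN}; compare \cite{SZ}.

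Section \ref{s2} contains the minimum principle and Section \ref{s3} the differential inequality. The two theorems are proved in Section \ref{s4}.

\section{Preliminary facts}\label{s2}

\subsection{Identities for $W$}
We identify symmetric tensors with self-adjoint maps, so that $M(y,z)=\ip{My}{z}$, and we set $\ip MN=\tr(MN^*)$. Equation \eqref{eq} reads
\begin{equation}\label{eqK}
\ip KW=1 .
\end{equation}
We may assume $\gamma<1$. A $C^2$ solution of a linear elliptic equation with $C^{2,\gamma}$ coefficients and right hand side is locally $C^{4,\gamma}$ \cite[Theorem 6.17]{GT}. Hence $W\in C^2$. For a unit vector $e$ and any vector $y$, we have the standard identities
\begin{align}
(\nabla_yW)e&=W'y,\label{codazzi}\\
(\nabla^2_{y,y}W)(e,e)&=W''(y,y)-W(y,y)+|y|^2W(e,e).\label{ricci}
\end{align}
The first is the Codazzi equation. It shows that $(\nabla^2_{y,y}W)(e,e)-W''(y,y)$ equals $(\nabla^2_{y,e}W-\nabla^2_{e,y}W)(y,e)$, so the second follows from the Ricci identity on $\sfe$.

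\subsection{Negligible terms}
Let $U\subset D$ be a small closed ball centered at $x_0$, and let $\phi\in C^2(U)$ satisfy $\phi\ge0$ and $\phi(x_0)=0$.

\begin{definition}
A function on $U$ is \emph{negligible} if it equals $\dv b+c$, where $b$ is a $C^1$ vector field, $c$ is continuous, and $|b|+|c|\le C\phi$ for some constant $C$. A tensor field is negligible if its components in a smooth orthonormal frame are. We write $M\approx N$ if $M-N$ is negligible.
\end{definition}

We shall use three rules.
\begin{enumerate}
\item[(a)] A continuous tensor field which is $O(\phi)$ is negligible.
\item[(b)] If a $C^1$ tensor field is $O(\phi)$, its covariant derivative is negligible.
\item[(c)] Negligible fields remain negligible when added together, and when multiplied by or contracted with $C^1$ tensor fields.
\end{enumerate}
Rule (a) is clear. Rules (b) and (c) follow from $\dv(hY)=h\dv Y+\ip{\nabla h}{Y}$, applied to components.

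The next lemma is a special case of the strong minimum principle for operators in divergence form (see \cite[Theorem 8.18]{GT}). We include a direct proof.

\begin{lemma}\label{smp}
If $\ip K{\nabla^2\phi}\le g$ in $U$ with $g$ negligible, then $\phi$ vanishes near $x_0$.
\end{lemma}

\begin{proof}
Choose coordinates centered at $x_0$ in which the contravariant components of $K$ satisfy $K^{ij}(0)=\delta_{ij}$. Repeated indices are summed. By (a)--(c), $\ip K{\nabla^2\phi}\approx\partial_{ij}(K^{ij}\phi)$. Since $\dv b=\partial_ib^i+O(|b|)$, the assumption becomes
\begin{equation}\label{divform}
\partial_{ij}(K^{ij}\phi)\le\partial_ib^i+c,\qquad |b|+|c|\le C\phi .
\end{equation}
Let $r=|x|$ and, for a small $\rho\in(0,1)$, let
\[
\eta=\int_r^\rho(s-r)s^{-n-1}\,ds,\qquad 0<r\le\rho .
\]
Then $0\le\eta\le r^{1-n}$, $|\eta_r|\le r^{-n}/n$ and $\eta_{rr}=r^{-n-1}$. In particular the Euclidean Laplacian of $\eta$ is at least $r^{-n-1}/n$. As $K^{ij}=\delta_{ij}+O(r)$, we get
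\begin{equation}\label{barrier}
\phi K^{ij}\partial_{ij}\eta+b^i\partial_i\eta-c\eta\ \ge\ \Big(\frac1n-C_1r\Big)r^{-n-1}\phi ,
\end{equation}
with $C_1$ independent of $\rho$. Fix $\rho$ so that $C_1\rho\le 1/(2n)$.

Multiply \eqref{divform} by $\eta$ and integrate by parts over $\{\varepsilon<r<\rho\}$. There are no boundary terms at $r=\rho$, where $\eta=\eta_r=0$. Those at $r=\varepsilon$ are $O(\varepsilon)$, because $\phi=O(r^2)$ and $\nabla\phi=O(r)$ at the minimum point $0$. So the integral of the left hand side of \eqref{barrier} is at most $O(\varepsilon)$. Letting $\varepsilon\to0$ gives $\int_{\{r<\rho\}}r^{-n-1}\phi\,dx\le0$, and hence $\phi=0$ for $r<\rho$.
\end{proof}

\section{The differential inequality}\label{s3}

We keep $U$ and $\phi$ as above, and work under the assumptions of Theorem \ref{main2}.

\begin{proposition}\label{key}
Let $\xi$ be a $C^2$ unit vector field on $U$ with $|W\xi|\le\phi$, and let $\psi=W(\xi,\xi)$. Then, after shrinking $U$, the function $\ip K{\nabla^2\psi}$ is bounded above by a negligible function.
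\end{proposition}

\begin{proof}
Primes refer to the direction $e=\xi$. Let $T$ be the $C^1$ field of linear maps $Ty=\nabla_y\xi$.

\medskip
\emph{Step 1: differentiation.} By \eqref{codazzi}, $\nabla(W\xi)=W'+WT$, and this is negligible by (b). Taking adjoints as well, we have
\begin{equation}\label{first}
W'\approx-WT,\qquad W'\approx-T^*W .
\end{equation}
For a smooth vector field $y$, the product rule and \eqref{codazzi} give
\[
\nabla^2\psi(y,y)=(\nabla^2_{y,y}W)(\xi,\xi)+4W'(y,Ty)+2W(Ty,Ty)+2\ip{W\xi}{\nabla^2_{y,y}\xi}.
\]
The last term is $O(\phi)$, and so is $\psi$. Using \eqref{ricci} in the first term and \eqref{first} in the second, we obtain
\begin{equation}\label{hess}
\nabla^2\psi\approx W''-W-2T^*WT .
\end{equation}
Differentiating \eqref{eqK} once and twice gives
\[
\ip{K'}W+\ip K{W'}=0,\qquad \ip{K''}W+2\ip{K'}{W'}+\ip K{W''}=0 .
\]
Together with \eqref{first} and \eqref{hess}, these yield
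\begin{align}
\ip{K'}W&\approx\ip K{WT},\label{one}\\
-\ip K{\nabla^2\psi}&\approx\ip{K+K''}W-2\ip{K'}{WT}+2\ip K{T^*WT}.\label{two}
\end{align}

\medskip
\emph{Step 2: normalization.} Let $P$ be the orthogonal projection onto $\xi^\perp$, and let $V=PWP\ge0$. Then $W-V=O(\phi)$. In particular $\ip KV=1+O(\phi)$, which is positive after shrinking $U$. Define the $C^1$ fields
\[
t=\frac{\ip K{VTP}}{\ip KV},\qquad R=(T-tI)P,\qquad S=R+tI,
\]
so that
\begin{equation}\label{R}
R\xi=0,\qquad \ip K{VR}=0 .
\end{equation}
By \eqref{first}, $WT\xi\approx T^*W\xi\approx0$. Therefore
\[
WT\approx VTP=VS,\qquad T^*WT\approx T^*VS\approx(WT)^*S\approx S^*VS .
\]
We insert these relations in \eqref{one} and \eqref{two}, and use \eqref{R}. The field $K''$ need not be $C^1$, but it only multiplies $W-V=O(\phi)$, so rule (a) applies to that term. From \eqref{one} we get $\ip{K'}V\approx t\ip KV$, and then from \eqref{two}
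\[
-\ip K{\nabla^2\psi}\approx Q+2t\big(t\ip KV-\ip{K'}V\big)\approx Q,
\]
where
\[
Q=\ip{K+K''}V-2\ip{K'}{VR}+2\ip K{R^*VR}.
\]
It remains to show that $Q\ge0$ at each point of $U$.

\medskip
\emph{Step 3: the sign of $Q$.} At a fixed point, consider the quadratic form
\[
q(w)=K(V^{1/2}w,R^*V^{1/2}w).
\]
Its trace is $\ip K{VR}=0$. Let $w_1,\dots,w_n$ be an orthonormal basis that diagonalizes $q$. For each of the $2^n$ choices of signs, put
\[
v=V^{1/2}(\pm w_1\pm\dots\pm w_n),\qquad z=-R^*v .
\]
Then $K(v,z)=-\sum_jq(w_j)=0$. Also $v,z\perp\xi$, because $V\xi=R\xi=0$. So \eqref{H} applies to every pair $(v,z)$. The average of $v\otimes v$ over the signs is $V$, and consequently $Q$ is the average of
\[
(K+K'')(v,v)+2K'(v,z)+2K(z,z).
\]
Hence $Q\ge0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $0\le\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $W$. Fix $x_0\in D$ and let $m=\dim\ker W(x_0)$; by \eqref{eqK}, $m<n$. We show that $\dim\ker W=m$ near $x_0$. This is clear if $m=0$, so let $m\ge1$.

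On a small closed ball $U$ centered at $x_0$ we have $\lambda_m<\delta<\lambda_{m+1}$ for some constant $\delta>0$. The spectral projection associated with $\lambda_1,\dots,\lambda_m$ is
\[
\frac1{2\pi i}\oint_{|\zeta|=\delta}(\zeta I-W)^{-1}\,d\zeta ,
\]
so it is of class $C^2$. Choose a $C^2$ orthonormal frame $\xi_1,\dots,\xi_m$ of its range, and set
\[
\phi=\sum_{j=1}^mW(\xi_j,\xi_j)=\lambda_1+\dots+\lambda_m .
\]
Then $\phi\in C^2(U)$, $\phi(x_0)=0$ and $|W\xi_j|\le\lambda_m\le\phi$. Applying Proposition \ref{key} to each $\xi_j$ and summing, we see that $\ip K{\nabla^2\phi}$ is bounded above by a negligible function. By Lemma \ref{smp}, $\phi=0$ near $x_0$. Thus the rank of $W$ is locally constant, and hence constant in $D$.

\medskip
Now let $D=\sfe$. It is enough to find one point where $W>0$. As in \cite{BIS}, we take a minimum point of a positive support function, which we construct as follows. The map $X(x)=\nabla u(x)+u(x)x\in\R^{n+1}$ has differential $W$. Along a unit speed geodesic $\omega\colon[0,\pi]\to\sfe$ starting at $x$ we have $x=\omega\cos s-\dot\omega\sin s$, so that
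\[
\frac d{ds}\ip{X(\omega(s))}x=-\sin s\;W(\dot\omega,\dot\omega)\le0 .
\]
Therefore $\ip{X(y)}x\le\ip{X(x)}x=u(x)$ for all $y\in\sfe$. The inequality is strict for some $y$, because $W(x)\ne0$. If $\bar X$ is the mean value of $X$ over $\sfe$, it follows that $h(x)=u(x)-\ip{\bar X}x$ is positive on $\sfe$. At a minimum point of $h$ we have $W=\nabla^2h+hI\ge hI>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{H}. The case $v=0$ is trivial, so by homogeneity we may assume $|v|=1$. Choose an orthonormal frame with $e_1=v$ and $e_n=e$.

Suppose first that $n=2$ and \eqref{cond2} holds. Then $z$ is a multiple of $v$, and $K(v,z)=0$ forces $z=0$. So \eqref{H} says that the $(2,2)$ entry of the matrix in \eqref{cond2}, with $q=1$, is non-negative.

Suppose now that \eqref{cond} holds. Put $a=A(v,v)$ and $a'=A'(v,v)$, and let $p$ be the projection of $A'v$ onto $e^\perp$. The $(n,n)$ entry of \eqref{cond}, with $l=n-1$ and $q=1$, gives
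\[
f\,(K+K'')(v,v)\ge\frac12\ip{A^{-1}p}p-\frac{(a')^2}{2a}.
\]
Let $y=\frac{a'}{2a}v-z\in e^\perp$. Completing the square and using $A(v,z)=0$, we find
\[
\frac12\ip{A^{-1}p}p\ge2\ip py-2A(y,y)=\frac{(a')^2}{2a}-2A'(v,z)-2A(z,z).
\]
Finally, $A'(v,z)=fK'(v,z)$ because $K(v,z)=0$. Combining the two inequalities and dividing by $f$ gives \eqref{H}, and Theorem \ref{main2} applies.
\end{proof}

\end{document}
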